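\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Var}{\mathit{Var}}
\newcommand{\FV}{\mathit{FV}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\ra}{\rightarrow}
\newcommand{\orho}{\overline{\rho}}
\newcommand{\at}[2]{\langle #1 : #2\rangle}
\newcommand{\agree}{\mathit{agree}}
\newcommand{\fan}{\mathit{fan}}

\begin{document}

\title{Matching Logic without Definedness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The completeness theorem of matching logic assumes definedness symbols. Without them, the standard Hilbert system was recently shown to be complete for one sort and incomplete for three. This paper gives a proof system that is sound and complete for every many-sorted signature and every theory, and that needs no definedness symbols. It replaces two standard axioms by one rule, \emph{Pooling}, whose side conditions are freshness of variables and a propositional tautology check. One application of the rule per proof is enough, and the same rule gives global completeness for the hybrid logic $\mathrm{H}(\forall)$ with nominals. Instances of Pooling have unboundedly many variables and premises, and we prove that neither feature can be avoided. Over two sorts and two unary symbols, no system of rule schemas with a bounded number of variables is complete, so matching logic has no finite schematic Hilbert system. Moreover, for infinitely many $N$ there is a signature with $N$ sorts for which every sound and complete calculus has an inference with more than $N-\sqrt{2N}-1$ premises, whereas $N$ premises always suffice.
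\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

A formal definition of a programming language describes several kinds of objects, such as values, statements, heaps and configurations. In matching logic \cite{Rosu17} each kind is a sort, the definition is a set $\Gamma$ of patterns, and a property $\varphi$ of the language is established by proving $\Gamma\models\varphi$. An axiom of one sort may have consequences at another. A complete proof system must therefore be able to move information between sorts.

Ro\c{s}u's completeness theorem \cite[Section~11]{Rosu17} achieves this by assuming a \emph{definedness} symbol $\lceil\_\rceil$, with the axiom $\lceil x\rceil$, for every pair of sorts. These symbols yield equality and membership, on which his proof system is built. He conjectured that some complete proof system does without them \cite[Section~13]{Rosu17}.

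Chen and Ro\c{s}u \cite{CR19} proposed a candidate, the system $\HH$. They proved it complete for the empty theory and for theories with definedness. In 2026 they proved that $\HH$ is complete for all theories over one sort, and that it is incomplete for a satisfiable theory over three sorts \cite{CR26}. They extended the failure to well-founded calculi whose rules respect their \emph{localization} of a theory, and showed that such calculi also fail for one sort with nominals. To our knowledge these are the strongest results available. They give no complete system for several sorts. They also leave open whether a few further rules, of a non-local kind, would repair $\HH$.

Entailment is recursively enumerable, by translation to first-order logic (FOL), so an artificial complete calculus certainly exists. The question is what the rules of a complete calculus can look like. We answer it from both sides.
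\begin{enumerate}
\item \emph{One explicit rule suffices} (Theorem~\ref{thm:complete}). The system $\GG$, obtained from $\HH$ by replacing two axioms with the Pooling rule, is sound and complete for all signatures and all theories. Every line of a proof is a pattern of the given signature. This removes the definedness hypothesis from the theorem of \cite{Rosu17} and the one-sort hypothesis from that of \cite{CR26}. Nominals can be added (Theorem~\ref{thm:hybrid}).
\item \emph{Finitely many schemas do not suffice} (Theorem~\ref{thm:variables}). This holds already for two sorts, whether or not the schemas respect localization, and even if all valid patterns are taken as axioms.
\item \emph{Boundedly many premises do not suffice} (Theorem~\ref{thm:premises}). This holds for arbitrary rules, schematic or not. For $N$ sorts, the number of premises needed in the worst case is $N-O(\sqrt N)$.
\end{enumerate}
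Thus Ro\c{s}u's conjecture is true if rules of unbounded size are admitted, and false if a proof system is required to be a finite list of schemas.

Section~\ref{sec:basic} recalls matching logic and $\HH$. Section~\ref{sec:deduction} introduces Pooling and proves completeness, and Section~\ref{sec:hybrid} treats hybrid logic. Section~\ref{sec:limits} proves the two lower bounds. Section~\ref{sec:related} compares with earlier work, and Section~\ref{sec:conclusion} lists what remains open.

\section{Matching Logic: Basic Notions}\label{sec:basic}

We use the logic of \cite{Rosu17}, without fixpoints. The signature $(S,\Sigma)$ may have any cardinality, and each sort $s$ has a countably infinite set $\Var_s$ of variables. No definedness symbols are assumed.

\subsection{Patterns and Semantics}

\begin{defi}
The \textbf{patterns} of sort $s$ are given by
\[
\varphi_s ::= x\in\Var_s \mid \sigma(\varphi_{s_1},\dots,\varphi_{s_n}) \mid \neg\varphi_s \mid \varphi_s\wedge\varphi_s \mid \exists y.\varphi_s ,
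\]
where $\sigma\in\Sigma_{s_1\dots s_n,s}$ and $y$ has any sort. A \textbf{context} $C$ is either the hole $\square$ or $\sigma(\varphi_1,\dots,C',\dots,\varphi_n)$ for a context $C'$. We write $C_\sigma$ for a context of the second form with $C'=\square$.
\end{defi}

The constructs $\vee,\ra,\leftrightarrow,\forall$ are the usual abbreviations, $\top$ is $\exists x.x$, and $\bot$ is $\neg\top$. Patterns that differ only in the names of bound variables are identified, and substitution avoids capture. A context binds no variables above its hole.

\begin{defi}
A \textbf{model} $M$ has non-empty carriers $M_s$ and, for each $\sigma\in\Sigma_{s_1\dots s_n,s}$, a map $\sigma_M:M_{s_1}\times\dots\times M_{s_n}\ra\mathcal P(M_s)$. A valuation $\rho:\Var\ra M$ extends to patterns by
\begin{gather*}
\orho(x)=\{\rho(x)\},\qquad \orho(\neg\varphi_s)=M_s\setminus\orho(\varphi_s),\qquad \orho(\varphi\wedge\psi)=\orho(\varphi)\cap\orho(\psi),\\
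\orho(\sigma(\varphi_1,\dots,\varphi_n))=\bigcup_{a_i\in\orho(\varphi_i)}\sigma_M(a_1,\dots,a_n),\qquad
\orho(\exists y.\varphi)=\bigcup_a\overline{\rho[a/y]}(\varphi).
\end{gather*}
The elements of $\orho(\varphi)$ \textbf{match} $\varphi$ under $\rho$. We write $M\models\varphi_s$ if $\orho(\varphi_s)=M_s$ for all $\rho$. We write $\Gamma\models\varphi$ if every model satisfying all patterns of $\Gamma$ satisfies $\varphi$.
\end{defi}

A proof system is \emph{complete} if it derives $\varphi$ from $\Gamma$ whenever $\Gamma\models\varphi$. This is called \emph{global} completeness in \cite{CR19,CR26}. Patterns translate to FOL formulae in a way that preserves and reflects entailment, with or without definedness \cite[Section~10]{Rosu17}. Hence entailment is compact: if $\Gamma\models\varphi$, then some finite subset of $\Gamma$ entails $\varphi$.

\subsection{Basic Properties}

Figure~\ref{fig:H} shows $\HH$, which is sound \cite[Theorem~13]{CR19}. We write $\Gamma\vdash_0\varphi$ for derivability from the hypotheses $\Gamma$ using only items 1--8.

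\begin{figure}[ht]
\centering
\begin{tabular}{rll}
1. & Tautology & propositional tautologies over patterns of one sort\\
2. & Modus Ponens & from $\varphi$ and $\varphi\ra\psi$ infer $\psi$\\
3. & $\exists$-Quantifier & $\varphi[y/x]\ra\exists x.\varphi$\\
4. & $\exists$-Generalization & from $\varphi\ra\psi$ infer $(\exists x.\varphi)\ra\psi$, if $x\notin\FV(\psi)$\\
5. & Existence & $\exists x.x$\\
6. & Propagation$_\vee$ & $C_\sigma[\varphi\vee\psi]\ra C_\sigma[\varphi]\vee C_\sigma[\psi]$\\
7. & Propagation$_\exists$ & $C_\sigma[\exists x.\varphi]\ra\exists x.C_\sigma[\varphi]$, if $x\notin\FV(C_\sigma)$\\
8. & Framing & from $\varphi\ra\psi$ infer $C_\sigma[\varphi]\ra C_\sigma[\psi]$\\[1ex]
9. & Propagation$_\bot$ & $C_\sigma[\bot]\ra\bot$\\
10. & Singleton Variable & $\neg(C_1[x\wedge\varphi]\wedge C_2[x\wedge\neg\varphi])$
\end{tabular}
\caption{The system $\HH$ of \cite{CR19}. The system $\GG$ keeps items 1--8.}
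\label{fig:H}
\end{figure}

\begin{prop}\label{prop:basic}
Items 1--8 yield the following.
\begin{enumerate}
\item From $\varphi$ one derives $\forall x.\varphi$.
\item From $x\ra\varphi$ one derives $\varphi$, if $x\notin\FV(\varphi)$.
\item $\vdash_0\varphi\ra\exists y.(y\wedge\varphi)$, if $y\notin\FV(\varphi)$.
\item $\vdash_0 x\ra\exists y.\big(x\wedge((\exists w.\varphi)\ra\varphi[y/w])\big)$, if $y\neq x$ and $y\notin\FV(\exists w.\varphi)$.
\end{enumerate}
\end{prop}
\begin{proof}
For (1), derive $\neg\varphi\ra\neg\top$ and use items 4 and 5. For (2), use items 4, 5 and 2. For (3), item 3 gives $y\ra(\varphi\ra\exists y.(y\wedge\varphi))$, and (2) applies. For (4), call the pattern $\eta$. Item 3 and propositional reasoning give $(\neg\exists w.\varphi)\ra\eta$ and $\varphi[y/w]\ra\eta$. Item 4 turns the latter into $(\exists w.\varphi)\ra\eta$, so $\eta$ follows.
\end{proof}

\subsection{Example}\label{sec:example}

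Let $s\neq t$ be sorts, let $f\in\Sigma_{s,t}$, and let $x,y\in\Var_s$ be distinct. The axiom $f(x\wedge y)$ has sort $t$. Since $M_t$ is non-empty, the axiom forces $x\wedge y$ to be non-empty under every valuation. So $M_s$ is a singleton, and $f(x\wedge y)\models y$. The axiom is satisfiable: take singleton carriers and a non-empty $f_M$.

The system $\HH$ cannot prove this entailment. Let $M$ be a model with $|M_s|=2$ in which all symbols have only empty values. Let $T$ consist of the patterns of sort $s$ satisfied by $M$, together with all patterns of other sorts. Then $T$ contains the axioms of $\HH$. It is closed under items 2 and 4, which stay within one sort. It is closed under Framing, because $M$ satisfies every conclusion of that rule. But $T$ contains $f(x\wedge y)$ and not $y$.

This is the sort-flow obstruction of \cite{CR26}, here with two sorts. The same set $T$ shows that $\HH$ does not derive $\bot_s$ from $\bot_t$, so $\HH$ is incomplete for every signature with more than one sort.

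\section{Matching Logic: Sound and Complete Deduction}\label{sec:deduction}

If some element matches $C[x\wedge\varphi]$, then the value of $x$ matches $\varphi$. This fact no longer mentions that element or its sort. The Singleton Variable axiom compares two such facts when both are observed at the same element. Our rule compares facts observed at different elements, of any sorts.

\subsection{The Pooling Rule}

\begin{defi}
For a variable $x$ and a pattern $\varphi$ of the same sort, define a propositional formula $\at{x}{\varphi}$ by
\[
\at{x}{\neg\psi}=\neg\at{x}{\psi},\qquad \at{x}{\psi\wedge\psi'}=\at{x}{\psi}\wedge\at{x}{\psi'}.
\]
If $\varphi$ is neither a negation nor a conjunction, then $\at{x}{\varphi}$ is a propositional atom, and distinct pairs give distinct atoms.

A \textbf{report} is a pattern $\theta$ presented as a combination, using $\wedge$ and $\vee$, of patterns of the form $C[x\wedge\varphi]$. Its \textbf{content} $\theta^\flat$ is the same combination of the formulae $\at{x}{\varphi}$.
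\end{defi}

A pattern may have several presentations as a report, and any of them may be used.

\begin{defi}\label{def:pooling}
\textbf{Pooling} is the rule
\[
\frac{z_1\ra\exists\bar y_1.\theta_1\qquad\cdots\qquad z_n\ra\exists\bar y_n.\theta_n}{x\ra\varphi}\qquad(n\geq0),
\]
where $x$ and the $z_i$ are variables, the $\bar y_i$ are possibly empty lists of variables, and the $\theta_i$ are reports, of any sorts. It has two side conditions:
\begin{enumerate}
\item[(a)] no variable of $\bar y_i$ is free in $x\ra\varphi$ or in $\theta_1,\dots,\theta_{i-1}$;
\item[(b)] $\theta_1^\flat\wedge\dots\wedge\theta_n^\flat\ra\at{x}{\varphi}$ is a propositional tautology.
\end{enumerate}
The system $\GG$ consists of items 1--8 of Figure~\ref{fig:H} and Pooling. We write $\vdash$ for derivability in $\GG$.
\end{defi}

Condition (b) is the same kind of check as item 1. It involves no reasoning about quantifiers or symbols.

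\begin{prop}\label{prop:sound}
A model that satisfies the premises of an instance of Pooling satisfies its conclusion.
\end{prop}
\begin{proof}
Let $M$ satisfy the premises, and let $\rho_0$ be any valuation. We define $\rho_1,\dots,\rho_n$ in turn. By the $i$th premise, the element $\rho_{i-1}(z_i)$ matches $\exists\bar y_i.\theta_i$ under $\rho_{i-1}$. So there is a valuation $\rho_i$, differing from $\rho_{i-1}$ at most on $\bar y_i$, under which $\theta_i$ is non-empty. Put $\rho=\rho_n$. By (a), every $\orho(\theta_i)$ is non-empty, and $\rho$ agrees with $\rho_0$ on the free variables of $x\ra\varphi$.

Declare an atom $\at{y}{\psi}$ true iff $\rho(y)\in\orho(\psi)$. The same equivalence then holds for all $\psi$. If $\orho(C[y\wedge\psi])$ is non-empty, then so is $\orho(y\wedge\psi)$, and $\at{y}{\psi}$ is true. By induction, every report that is non-empty under $\rho$ has true content. By (b), $\at{x}{\varphi}$ is true. Hence $\rho_0(x)\in\overline{\rho_0}(\varphi)$, so every element matches $x\ra\varphi$ under $\rho_0$.
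\end{proof}

\subsection{Completeness}

\begin{thm}\label{thm:complete}
For every signature $(S,\Sigma)$, every set of patterns $\Gamma$ and every pattern $\varphi$,
\[
\Gamma\models\varphi\quad\text{iff}\quad\Gamma\vdash\varphi .
\]
Moreover, the derivation can be chosen to apply Pooling once, with reports whose contexts all have the form $\square$ or $C_\sigma$.
\end{thm}
\begin{proof}
Soundness follows from that of $\HH$ and Proposition~\ref{prop:sound}.

Suppose $\Gamma\models\varphi$. By compactness we may assume that $\Gamma$ is finite. We may also restrict the signature to the finitely many sorts and symbols involved in $\Gamma$ and $\varphi$, since every model of that subsignature expands to the whole signature. There are then countably many patterns. By Proposition~\ref{prop:basic}(1) we may assume that the patterns in $\Gamma$ are closed. Fix a variable $x_0\notin\FV(\varphi)$ of the sort of $\varphi$.

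\medskip\noindent\emph{The premises.}
Enumerate as $(z_j,\exists w_j.\psi_j)$, $j\in\mathbb N$, all pairs of a variable and an existential pattern of the same sort. Choose successively a variable $y_j$ of the sort of $w_j$ that is different from $y_i$ for $i<j$, is not free in $x_0\ra\varphi$, and is not free in $z_i$ or $\exists w_i.\psi_i$ for $i\leq j$. Consider all well-sorted patterns of the following forms:
\begin{enumerate}
\item[(R1)] $x\ra x\wedge\psi$, where $\Gamma\vdash_0x\ra\psi$;
\item[(R2)] $x\ra(x\wedge\neg C[y\wedge\psi])\vee C[y\wedge\psi]$, where $C$ is $\square$ or some $C_\sigma$;
\item[(R3)] $z_j\ra\exists y_j.\big(z_j\wedge((\exists w_j.\psi_j)\ra\psi_j[y_j/w_j])\big)$.
\end{enumerate}
All of them are $\vdash_0$-derivable from $\Gamma$: (R1) by propositional reasoning, (R2) as a tautology, and (R3) by Proposition~\ref{prop:basic}(4). Each has the shape of a premise of Pooling, with an empty list $\bar y$ in (R1) and (R2). Up to propositional equivalence, the contents of their reports are, respectively,
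\[
\at{x}{\psi},\qquad \at{x}{C[y\wedge\psi]}\ra\at{y}{\psi},\qquad \at{z_j}{\exists w_j.\psi_j}\ra\at{z_j}{\psi_j[y_j/w_j]}.
\]

Suppose these contents propositionally entail $\at{x_0}{\varphi}$. Then finitely many of them do. List the corresponding premises with those of form (R3) first, in increasing order of $j$. Condition (a) holds by the choice of the $y_j$. So Pooling gives $x_0\ra\varphi$, and Proposition~\ref{prop:basic}(2) gives $\varphi$, by a derivation of the required form.

Otherwise, some truth assignment makes all the contents true and $\at{x_0}{\varphi}$ false. We show that this contradicts $\Gamma\models\varphi$.

\medskip\noindent\emph{The sets $\Delta_x$.}
For each variable $x$, let $\Delta_x$ be the set of patterns $\psi$ such that $\at{x}{\psi}$ is true. These sets have five properties.
\begin{enumerate}
\item[(i)] $\neg\psi\in\Delta_x$ iff $\psi\notin\Delta_x$, and $\psi\wedge\psi'\in\Delta_x$ iff $\psi,\psi'\in\Delta_x$. Also, $\Delta_x$ contains $x$ and every $\psi$ of its sort with $\Gamma\vdash_0\psi$.
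\item[(ii)] If $C[y\wedge\psi]\in\Delta_x$, where $C$ is $\square$ or $C_\sigma$, then $\psi\in\Delta_y$.
\item[(iii)] $\exists w.\psi\in\Delta_x$ iff $\psi[y/w]\in\Delta_x$ for some variable $y$.
\item[(iv)] $y\in\Delta_x$ iff $\Delta_x=\Delta_y$.
\item[(v)] $C_\sigma[\psi]\in\Delta_x$ iff there is a variable $y$ with $\psi\in\Delta_y$ and $C_\sigma[y]\in\Delta_x$.
\end{enumerate}
Property (i) follows from the definition of $\at{x}{\psi}$ and (R1). In particular, $\Delta_x$ is closed under $\vdash_0$-provable implications. Property (ii) is (R2), and (iii) follows from (R3) and item 3.

For (iv), let $y\in\Delta_x$. If $\psi\in\Delta_x$, then $y\wedge\psi\in\Delta_x$, so $\psi\in\Delta_y$ by (ii). Thus $\Delta_x\subseteq\Delta_y$, and equality follows from the clause for negation in (i). The converse holds because $y\in\Delta_y$.

For (v), let $C_\sigma[\psi]\in\Delta_x$ and take a fresh variable $w$. Proposition~\ref{prop:basic}(3) and items 8 and 7 give $\exists w.C_\sigma[w\wedge\psi]\in\Delta_x$. By (iii), $C_\sigma[y\wedge\psi]\in\Delta_x$ for some $y$. Then $\psi\in\Delta_y$ by (ii), and $C_\sigma[y]\in\Delta_x$ by Framing. Conversely, let $\psi\in\Delta_y$ and $C_\sigma[y]\in\Delta_x$. By items 8 and 6, $\Delta_x$ contains $C_\sigma[y\wedge\psi]$ or $C_\sigma[y\wedge\neg\psi]$. The latter is excluded by (ii) and (i), and the former gives $C_\sigma[\psi]\in\Delta_x$ by Framing.

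\medskip\noindent\emph{The countermodel.}
Let $M_s=\{\Delta_x\mid x\in\Var_s\}$. Put $D\in\sigma_M(D_1,\dots,D_n)$ iff $\sigma(v_1,\dots,v_n)\in D$ for some variables $v_i$ with $\Delta_{v_i}=D_i$. Let $\rho(x)=\Delta_x$. We prove, by induction on the size of $\psi$, that
\[
\Delta_x\in\orho(\psi)\quad\text{iff}\quad\psi\in\Delta_x .
\]
For variables this is (iv), and for $\neg$ and $\wedge$ it follows from (i). Every element of $M$ is the value of a variable, so $\orho(\exists w.\psi)=\bigcup_y\orho(\psi[y/w])$, and the existential case follows from (iii). Finally, by the definition of $\sigma_M$ and the induction hypothesis, $\Delta_x\in\orho(\sigma(\psi_1,\dots,\psi_n))$ iff there are variables $v_i$ with $\psi_i\in\Delta_{v_i}$ and $\sigma(v_1,\dots,v_n)\in\Delta_x$. Applying (v) once to each argument shows that this is equivalent to $\sigma(\psi_1,\dots,\psi_n)\in\Delta_x$.

Each pattern of $\Gamma$ is closed and belongs to every $\Delta_x$ of its sort, so $M\models\Gamma$. But $\varphi\notin\Delta_{x_0}$, so $M\not\models\varphi$. This is the required contradiction.
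\end{proof}

The proof uses no earlier completeness theorem for matching logic. It also shows that items 9 and 10, being valid, are derivable in $\GG$.

\begin{cor}
Let $\Gamma$ and $\varphi$ be over $(S,\Sigma)$. If $\varphi$ is derivable from $\Gamma$ in the system of \cite{Rosu17}, after fresh definedness symbols and their axioms have been added, then $\GG$ derives $\varphi$ from $\Gamma$ within $(S,\Sigma)$.
\end{cor}
\begin{proof}
Every model expands to a model of the definedness axioms. So $\Gamma\models\varphi$, by the soundness of the system of \cite{Rosu17}, and Theorem~\ref{thm:complete} applies.
\end{proof}

To see the rule at work, return to Section~\ref{sec:example}. From $f(x\wedge y)$ we get $z\ra f(x\wedge y)$, for a variable $z$ of sort $t$. The pattern $f(x\wedge y)$ is a report with content $\at{x}{y}$. Pooling gives $x\ra y$, and Proposition~\ref{prop:basic}(2) gives $y$.

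\section{Instance: Hybrid Logic}\label{sec:hybrid}

Designate some constant symbols as \emph{nominals}, and admit only models that interpret each nominal as a singleton. Write $\models_{\mathrm{nom}}$ for the resulting entailment. With one sort, other constants as propositional letters, and unary symbols as diamonds, this is global consequence for the hybrid logic $\mathrm{H}(\forall)$ of \cite{BT98}. That logic has neither satisfaction operators nor a universal modality. No well-founded calculus respecting localization is globally complete for it \cite{CR26}.

Call variables and nominals \emph{names}. In Definition~\ref{def:pooling}, allow $x$ and the $z_i$ to be names, and allow names $x$ in $C[x\wedge\varphi]$ and $\at{x}{\varphi}$. The lists $\bar y_i$ still consist of variables. Write $\vdash_{\mathrm{nom}}$ for derivability with this rule and items 1--8.

\begin{thm}\label{thm:hybrid}
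For every many-sorted signature with nominals, $\Gamma\models_{\mathrm{nom}}\varphi$ iff $\Gamma\vdash_{\mathrm{nom}}\varphi$.
\end{thm}
\begin{proof}
For soundness, repeat Proposition~\ref{prop:sound}, letting $\rho(i)$ be the element denoted by the nominal $i$.

For completeness, repeat the proof of Theorem~\ref{thm:complete}. Compactness still holds, because being a singleton is a first-order condition. When expanding from a subsignature, interpret the omitted nominals as singletons. In (R1)--(R3), let $x$, $y$ and $z_j$ range over names, and define $\Delta_x$ for every name $x$. Properties (i)--(v) hold with the same proofs, the witnesses in (iii) and (v) being variables.

Define $M$ as before. It remains to check that it interprets each nominal $i$ as a singleton. Since $\exists w.w\in\Delta_i$, properties (iii) and (iv) give $\Delta_i=\Delta_y$ for some variable $y$. Thus $\Delta_i$ is an element of $M$. By (iv), it is the only element that contains $i$, so $i_M=\{\Delta_i\}$.
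\end{proof}

\section{Matching Logic: Limits on Complete Proof Systems}\label{sec:limits}

Pooling has instances with arbitrarily many variables and arbitrarily many premises. We now show that no alternative rule avoids either feature.

\begin{defi}
An \textbf{inference} consists of a set of patterns, its premises, and a pattern, its conclusion. It is \textbf{sound} if the premises entail the conclusion. A \textbf{calculus} is a set of inferences, axioms being inferences without premises. It derives from $\Gamma$ the members of the least set that contains $\Gamma$ and is closed under its inferences.
\end{defi}

A calculus is sound for entailment iff each of its inferences is sound. No effectiveness is assumed. The definition covers Hilbert systems whose lines are patterns. It does not cover systems with labelled or sequent judgments, or rules whose applicability depends on $\Gamma$.

\subsection{The Number of Variables}

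A metavariable in a rule schema stands for a pattern that may depend on some of the variables of the schema. We represent it by a new symbol applied to those variables.

\begin{defi}\label{def:schema}
A \textbf{$k$-schema} over $\Sigma$ is a sound inference with finitely many premises, over an extension of $\Sigma$ by new symbols called \textbf{placeholders}, such that:
\begin{itemize}
\item placeholders have at most $k$ arguments and are applied only to variables;
\item the whole inference is written with at most $k$ variables, free or bound.
\end{itemize}
To form an \textbf{instance}, choose for each placeholder $P$ a $\Sigma$-pattern $\chi_P$ and distinct variables $w_1,\dots,w_r$, of the result sort and argument sorts of $P$ respectively. Then replace each $P(x_1,\dots,x_r)$ by $\chi_P[x_1/w_1,\dots,x_r/w_r]$. The other free variables of the $\chi_P$, called \textbf{parameters}, must not be variables of the schema. Their number is not bounded.
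\end{defi}

For example, $\exists$-Generalization is the schema ``from $P(x)\ra Q$ infer $(\exists x.P(x))\ra Q$''. Freshness conditions correspond to omitting arguments, and substitutions of variables to changing arguments. Soundness over the extended signature is automatic for a proof system that is sound over all signatures, because there the schema is an instance of itself.

Let $\Sigma_2$ be the signature with sorts $s,t$ and two unary symbols, $e\in\Sigma_{s,s}$ and $f\in\Sigma_{s,t}$.

\begin{thm}\label{thm:variables}
For every $k$ there are closed $\Sigma_2$-patterns $\gamma$ and $\varphi$, with $\gamma$ satisfiable and $\gamma\models\varphi$, that have the following property. Let $\mathcal K$ be a sound calculus in which every inference with a conclusion of sort $s$ and some premise of sort $t$ is an instance of a $k$-schema. Then $\mathcal K$ does not derive $\varphi$ from $\gamma$.
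\end{thm}
\begin{proof}
Say that $a$ \emph{sees} $b$ in a model $M$ if $a\in e_M(b)$ or $a\in f_M(b)$. Put $m=k+2$. For $\sigma\in\{e,f\}$ let
\[
\fan_\sigma\ \equiv\ \exists z\,\exists x_1\cdots\exists x_{m+2}.\ \bigwedge_{i=1}^{m+2}\sigma\Big(x_i\wedge e(z)\wedge\bigwedge_{j<i}\neg x_j\Big).
\]
An element matches $\fan_\sigma$ iff it sees $m+2$ distinct elements of sort $s$ that all see one common element. Let
\[
\gamma\equiv\fan_f,\qquad \varphi\equiv(\forall x.e(x))\ra\fan_e .
\]
In a model of $\gamma$ such $m+2$ elements exist, and any element matching $\forall x.e(x)$ sees them. So $\gamma\models\varphi$.

\medskip\noindent\emph{Two models.}
The model $A$ has $A_t=\{c\}$. Its carrier $A_s$ consists of a hub $h$ and disjoint \emph{stars} numbered $0,1,2,\dots$, each made of a root and $m$ leaves. The hub sees every element of sort $s$, itself included. Each leaf sees the root of its star. Roots and $c$ see nothing.

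The model $B$ is obtained by adding two \emph{new} leaves to star $0$, which see its root and are seen by $h$, and by letting $c$ see all $m+2$ leaves of star $0$. Then $B\models\gamma$. In $A$, no element is seen by more than $m+1$ elements, so $h$ does not match $\varphi$.

Let $T$ consist of the patterns of sort $t$ satisfied by $B$ and the patterns of sort $s$ satisfied by both $A$ and $B$. Then $\gamma\in T$ and $\varphi\notin T$, so it suffices to show that $T$ is closed under $\mathcal K$. Take an inference of $\mathcal K$ with premises in $T$. By soundness, $B$ satisfies its conclusion. We are done if the conclusion has sort $t$, or if all premises have sort $s$. In the remaining case the inference is an instance of a $k$-schema, and we must show that $A$ satisfies its conclusion.

\medskip\noindent\emph{Interpreting the placeholders.}
Given a model $M$ and values $\bar b$ in $M$ for the parameters, let $M^{\bar b}$ be the expansion of $M$ in which $P(\bar a)$ is the set of elements matching $\chi_P$ when $\bar w$ and the parameters take the values $\bar a$ and $\bar b$. By induction on patterns, $M$ satisfies the instance of a pattern $\tau$ of the schema iff $M^{\bar b}\models\tau$ for all $\bar b$.

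So fix $\bar b$ in $A$. We must show that $A^{\bar b}$ satisfies the conclusion of the schema. Permuting the stars is an automorphism of $A$, so we may assume that $\bar b$ avoids star $0$. We know that $A^{\bar b}$ satisfies the premises of sort $s$, and that $B^{\bar b}$ satisfies those of sort $t$. We combine these two expansions into one.

Let $G$ be the group of permutations of $B$ that move only leaves of star $0$. Its members are automorphisms of $B^{\bar b}$, and those that fix both new leaves restrict to automorphisms of $A^{\bar b}$. Any $k+1$ elements of $B$ can be moved into $A$ by a member of $G$. Let $B^+$ be the expansion of $B$ that agrees with $B^{\bar b}$ on placeholders of result sort $t$, and interprets each placeholder $P$ of result sort $s$ by
\[
a\in P_{B^+}(\bar a)\quad\text{iff}\quad\pi a\in P_{A^{\bar b}}(\pi\bar a),
\]
where $\pi\in G$ moves $a$ and $\bar a$ into $A$. The choice of $\pi$ is irrelevant, since two such images of $(a,\bar a)$ differ by a permutation of the old leaves of star $0$. By construction, the members of $G$ are automorphisms of $B^+$.

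\medskip\noindent\emph{Claim 1. A pattern of sort $s$ of the schema is satisfied by $A^{\bar b}$ iff it is satisfied by $B^+$.}

Let $X$ be the set of variables of the schema. We show, for every subpattern $\tau$ of sort $s$, every $a\in A_s$ and every $\rho:X\ra A$, that $a$ matches $\tau$ under $\rho$ in $A^{\bar b}$ iff it does so in $B^+$. The cases of variables, placeholders, $\neg$ and $\wedge$ are immediate. For $e(\tau')$ and $\exists x.\tau'$, a witness in $A$ serves in both models, by the induction hypothesis. Suppose the witness in $B^+$ is a new leaf $d$. Since $m=k+2$, some old leaf $d'$ of star $0$ lies outside $\{a\}\cup\rho(X)$. Swapping $d$ and $d'$ is an automorphism of $B^+$ that fixes $a$ and $\rho(X)$. So $d'$ is also a witness, and it lies in $A$. This completes the induction. The claim follows because any element and valuation of $X$ in $B$ can be moved together into $A$ by $G$.

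\medskip\noindent\emph{Claim 2. If $P$ has result sort $s$ and $a\neq h$, then $a\in P_{B^+}(\bar a)$ iff $a\in P_{B^{\bar b}}(\bar a)$.}

Both sides are invariant under $G$, so we may assume that $a$ and $\bar a$ lie in $A$. It then suffices to show that $a$ matches $\chi_P$ in $A$ iff it does so in $B$, under the same valuation into $A$. Let $W$ consist of $a$ and, if $a$ is a leaf, its root. The elements of $W$ see the same elements in both models, and these lie in $W$. Call valuations $\rho$ into $A$ and $\rho'$ into $B$ \emph{similar} if $\rho(x)=p\Leftrightarrow\rho'(x)=p$ for all variables $x$ and all $p\in W$. By induction, under similar valuations every $\Sigma_2$-pattern of sort $s$ is matched by the same elements of $W$ in both models. In the quantifier step, a witness of sort $s$ outside $W$ in either model is answered by $h$ in the other, and any other witness is answered by itself. This proves the claim.

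\medskip\noindent\emph{Conclusion of the argument.}
No element other than $h$ sees $h$. By Claim 2 and induction, the interpretations of any subpattern of the schema in $B^+$ and in $B^{\bar b}$, under the same valuation, therefore differ at most at $h$. For patterns of sort $t$ they coincide, so $B^+$ satisfies the premises of sort $t$. By Claim 1, it also satisfies those of sort $s$. The schema is sound, so $B^+$ satisfies its conclusion. By Claim 1 again, so does $A^{\bar b}$.
\end{proof}

\begin{cor}\label{cor:finite}
No calculus consisting of the instances of finitely many schemas is complete over $\Sigma_2$. This remains true if one adds $\HH$ and all valid patterns, and if the schemas contain metavariables for sorts, symbols and contexts.
\end{cor}
\begin{proof}
No inference of $\HH$ over $\Sigma_2$, and no axiom, has a premise of sort $t$ and a conclusion of sort $s$. Since $e$ and $f$ are unary, filling in sorts, symbols and contexts introduces no variables. So all the schemas that result are $k$-schemas for one $k$, and Theorem~\ref{thm:variables} applies.
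\end{proof}

Two sorts is the least possible number here, since $\HH$ is complete for every one-sorted signature \cite[Corollary~15]{CR26}.

\subsection{The Number of Premises}

The next result makes no assumption about the form of the rules.

\begin{thm}\label{thm:premises}
Let $m\geq3$ and $N=m(m+1)/2$. There is a finite signature with $N$ sorts, and with only constants and unary symbols, over which every sound and complete calculus has an inference with premises of at least $N-m-1$ different sorts. On the other hand, every signature with $N\geq2$ sorts has a sound and complete calculus with at most $N$ premises per inference.
\end{thm}
\begin{proof}
For the upper bound, modify Pooling so that its premises of each sort are supplied as one conjunction. This rule has at most $N$ premises, and items 1--8 have at most two.

For the lower bound, let $E$ be the edge set of the complete graph on $\{1,\dots,m\}$, and fix $o\in E$. Take a sort $t_i$ for each vertex $i$ and a sort $u_d$ for each edge $d$. For $i\in d$, take a constant $p_{i,d}$ of sort $t_i$ and a symbol $f_{i,d}\in\Sigma_{t_i,u_d}$. For $d=\{i,j\}$ put
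\[
\agree_d\ \equiv\ f_{i,d}(p_{i,d})\leftrightarrow f_{j,d}(p_{j,d}).
\]
Let $\Gamma$ consist of the following patterns:
\begin{itemize}
\item for each $i$, a variable $x_i$ of sort $t_i$, which makes that carrier a singleton;
\item for each $i$, a Boolean combination of the $p_{i,d}$ stating that an even number of them are matched;
\item $f_{i,d}(x_i)$, for all $i\in d\in E$;
\item $\agree_d$, for all $d\neq o$.
\end{itemize}

A \emph{labelling} $b$ assigns a bit $b(i,d)$ to each pair $i\in d$, with even sum at every vertex $i$. It \emph{agrees} on $d=\{i,j\}$ if $b(i,d)=b(j,d)$. A model of $\Gamma$ determines a labelling, with $b(i,d)=1$ iff $p_{i,d}$ is non-empty, and it satisfies $\agree_d$ iff $b$ agrees on $d$. The sum of all bits is even, so a labelling that agrees on every $d\neq o$ also agrees on $o$. Hence $\Gamma\models\agree_o$.

Given a labelling $b$, let $M_b$ be the model with singleton carriers in which every $f_{i,d}$ is non-empty, and $p_{i,d}$ is non-empty iff $b(i,d)=1$. Whether $M_b$ satisfies a pattern of sort $t_i$ depends only on the bits at $i$. For a pattern of sort $u_{\{i,j\}}$ it depends only on the bits at $i$ and $j$. Let $T$ consist of
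\begin{itemize}
\item the patterns of sort $u_o$, or of a sort $t_i$, that are satisfied by every $M_b$;
\item for $d\neq o$, the patterns of sort $u_d$ satisfied by every $M_b$ such that $b$ agrees on $d$.
\end{itemize}
Then $\Gamma\subseteq T$. Since $m\geq3$, some labelling disagrees on $o$, so $\agree_o\notin T$.

Let $q\neq o$ be an edge. We show that $T$ is closed under every sound inference that has no premise of sort $u_q$. It follows that a sound and complete calculus has an inference with premises of all the sorts $u_q$, $q\neq o$, and there are $N-m-1$ of these.

Suppose the premises lie in $T$. Call a labelling \emph{good} if it agrees on all edges except possibly $o$ and $q$. If $b'$ is good, then $M_{b'}$ satisfies the premises, and hence the conclusion. It is therefore enough to prove the following.
\begin{quote}
$(*)$ Let $d=\{i,j\}$, and let $b$ be a labelling that agrees on $d$ if $d\neq o$. Then some good labelling $b'$ has the same bits as $b$ at $i$ and at $j$.
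\end{quote}
Indeed, $(*)$ handles conclusions of sort $u_d$ directly. For a conclusion of sort $t_i$, choose any $d=\{i,j\}$, and first make $b$ agree on $d$ by flipping two bits at $j$ if necessary.

To prove $(*)$, let $W$ be the non-empty set of vertices outside $d$, and put $\delta=b(i,d)+b(j,d)\bmod2$. If $\delta=1$, then $d=o\neq q$, so $q$ has an endpoint $l_0\in W$. If $\delta=0$, choose any $l_0\in W$.

Keep the bits of $b$ at $i$ and $j$. On each edge from $i$ or $j$ to $W$, copy the bit to the other end. Since the sums at $i$ and $j$ are even, the copied bits sum to $\delta$ modulo $2$. For each $l\in W\setminus\{l_0\}$, put at both ends of $\{l,l_0\}$ the bit that makes the sum at $l$ even. Put $0$ at both ends of all other edges within $W$. The sum at $l_0$ is now $\delta$ modulo $2$. If $\delta=1$, flip the bit at $(l_0,q)$. The result is a labelling. It agrees on all edges if $\delta=0$, and on all edges but $o$ and $q$ if $\delta=1$. So it is good.
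\end{proof}

Since $m<\sqrt{2N}$, the lower bound exceeds $N-\sqrt{2N}-1$. Adding unused sorts, with singleton carriers in $M_b$, gives $N-O(\sqrt N)$ for all $N$. In particular, no bound on the number of premises works for all finite signatures.

\section{Additional Related Work}\label{sec:related}

The closest work is that of Chen and Ro\c{s}u \cite{CR26}. Their positive result keeps $\HH$ and restricts the signature to one sort. It is proved by a double cover of a local countermodel. Ours changes the system and allows every signature. For one sort their theorem says more than ours, namely that Pooling can be eliminated in favour of items 9 and 10. Their obstruction concerns calculi that respect localization, a condition that Pooling necessarily violates. Theorems~\ref{thm:variables} and~\ref{thm:premises} assume nothing of that kind and constrain only the size of the rules. They also show that with least fixpoints validity is not recursively enumerable \cite{CR26}, so Theorem~\ref{thm:complete} has no effective extension to that setting.

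The proof of Theorem~\ref{thm:complete} uses Henkin witnesses \cite{Henkin49} and named maximal consistent sets, as is customary in hybrid logic \cite{BT98,BRV01}. The formulae $\at{x}{\varphi}$ are the labelled formulae of labelled deduction \cite{Blackburn00}. They play the role of the membership patterns of \cite{Rosu17}, and property (v) corresponds to the axiom there for membership in a symbol application. Pooling can be read as a Herbrand-style labelled argument packed into one inference, with labels confined to a quantifier-free side condition. The Name and Paste rules \cite{BtC06} also use fresh names for witnesses. The relation between matching logic and many-sorted hybrid logic is studied in \cite{LMS19}.

Theorem~\ref{thm:variables} is in the tradition of non-finite axiomatizability results such as Monk's \cite{Monk64}. Its Claim~1 is a finite-variable argument of the kind found in \cite{Immerman82}. Its Claim~2 rests on the fact that a pattern cannot distinguish elements that are unreachable from the point of evaluation; compare \cite{BS95} and the locality lemma of \cite{CR26}. The parity constraints in Theorem~\ref{thm:premises} are Tseitin's \cite{Tseitin68}.

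\section{Conclusion and Future Work}\label{sec:conclusion}

Many-sorted matching logic has a sound and complete Hilbert system without definedness, consisting of eight standard axioms and rules and Pooling. The price of dropping definedness is a rule of unbounded size. With two sorts the number of variables in the schemas cannot be bounded, and with $N$ sorts an inference may need almost $N$ premises.

We have not determined exactly which signatures admit a finite schematic system, nor whether $\mathrm{H}(\forall)$ has one for global consequence. The exact worst-case number of premises, between $N-O(\sqrt N)$ and $N$, is also open. Finally, it would be useful to compare the lengths of proofs in $\GG$ with those of proofs that use definedness.

\end{document}
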